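# The gap between integer and fractional graph packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haxell and Rödl, and Yuster, proved that the fractional and integer packing numbers of an $n$-vertex graph differ by $o(n^2)$. For every finite family we reduce the tower height in this theorem from a power of $1/\varepsilon$ to $O(\log(1/\varepsilon))$, and we give a bound that is uniform over all families. For triangles we show that the normalised gap is polynomially equivalent to the Ruzsa–Szemerédi density. Finally, we show that the gap for a fixed graph $H$ is $n^{2-o(1)}$ if and only if $H$ is not bipartite.

## 1. Introduction

Let $\mathcal F$ be a family of nonempty graphs without isolated vertices. Let $\nu_{\mathcal F}(G)$ be the maximum number of edge-disjoint copies of members of $\mathcal F$ in $G$. A *fractional packing* gives these copies nonnegative weights, with total weight at most $1$ through each edge. Its maximum total weight is $\nu^*_{\mathcal F}(G)$. Put
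$$\operatorname{gap}_{\mathcal F}(n)=\max_{|V(G)|=n}\bigl(\nu^*_{\mathcal F}(G)-\nu_{\mathcal F}(G)\bigr).$$
We write $\operatorname{tow}(x)$ for a tower of twos of height $\lceil x\rceil$, and $\log^*$ for the iterated logarithm.

### Previous results

Haxell and Rödl [7] proved that $\operatorname{gap}_H(n)=o(n^2)$ for every fixed graph $H$. Yuster [13] extended this to every family, finite or infinite. Rödl, Schacht, Siggers and Tokushige [11] extended it to hypergraphs.

These proofs use Szemerédi's regularity lemma or its hypergraph version. To guarantee a gap of at most $\varepsilon n^2$, they need $n$ to exceed a tower whose height is at least a power of $1/\varepsilon$. They therefore give at best $n^2/(\log^*n)^c$. For infinite families, the height in [13] is at least exponential in $1/\varepsilon$. I know of no better general upper bounds.

In the other direction, the journal version of [13] shows that no bound $n^{2-\delta}$, with $\delta>0$ fixed, holds for all $H$. The graph $H$ there depends on $\delta$, so this leaves open a power saving for each fixed $H$. For triangles, the best lower bound I know of has order $n^{3/2}$ and is due to Yuster (see [13, 14]).

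### New results

**Theorem 1.** There is an absolute constant $C$ with the following property. Let $\mathcal F$ be any family, let $r_{\mathcal F}=\sup_{H\in\mathcal F}|E(H)|\le\infty$, and let $0<\varepsilon\le1/2$. Then $\operatorname{gap}_{\mathcal F}(n)\le\varepsilon n^2$ whenever
$$n\ge\operatorname{tow}\bigl(C\min\{r_{\mathcal F},1/\varepsilon\}\log(1/\varepsilon)\bigr).$$
Consequently, with absolute constants,
$$\operatorname{gap}_{\mathcal F}(n)=O\bigl(n^2\,2^{-c\log^*n/r_{\mathcal F}}\bigr)\quad\text{for finite }\mathcal F,$$
$$\operatorname{gap}_{\mathcal F}(n)=O\Bigl(n^2\,\frac{\log\log^*n}{\log^*n}\Bigr)\quad\text{for all }\mathcal F.$$

Let $\operatorname{RS}(n)$ be the Ruzsa–Szemerédi function: the maximum number of triangles in an $n$-vertex graph in which each edge lies in at most one triangle.

**Theorem 2.** There are absolute constants $c,C>0$ such that, for $n\ge9$,
$$c\,\frac{\operatorname{RS}(n)}{n^2}\le\frac{\operatorname{gap}_{K_3}(n)}{n^2}\le C\Bigl(\frac{\operatorname{RS}(n)}{n^2}\Bigr)^{1/2}.$$

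The best known bounds on $\operatorname{RS}(n)$ have the form $n^2e^{-O(\sqrt{\log n})}$ from below [2, 12] and $n^22^{-\Omega(\log^*n)}$ from above [4]. Thus reducing the height in Theorem 1 to $o(\log(1/\varepsilon))$, even for triangles, would improve Fox's bound for the Ruzsa–Szemerédi problem. The exact order of the gap remains open.

**Theorem 3.** For every non-bipartite graph $H$ there is a constant $C_H$ such that, for all large $n$,
$$\operatorname{gap}_H(n)\ge n^2e^{-C_H\sqrt{\log n}}.$$

If $H$ is bipartite, a maximal packing leaves at most $\operatorname{ex}(n,H)$ edges uncovered. The Kővári–Sós–Turán theorem then gives $\operatorname{gap}_H(n)=O(n^{2-c_H})$ with $c_H>0$. Hence **the Haxell–Rödl theorem admits a power saving exactly when $H$ is bipartite.**

For the upper bounds we do not pack inside regular pairs. We add codegree constraints to the packing linear program, so that its solutions can be rounded directly. We then apply a removal lemma to the *dual* solution to show that these constraints cost little.

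## 2. Rounding and a constrained linear program

For a weighting $\psi$ of the edges of a hypergraph, let $|\psi|$ be its total weight. The *load* of a vertex, or of a pair of vertices, is the total weight of the edges containing it. A fractional matching is a nonnegative weighting with all vertex loads at most $1$.

The next lemma is a quantitative form of Kahn's fractional version [8] of the Frankl–Rödl theorem [5]. We prove it by the Rödl nibble because we need explicit constants.

**Lemma 4.** Let $0<\varepsilon\le1/2$ and
$$\eta=\eta(r,\varepsilon):=\frac{(\varepsilon/3)^{r+8}}{30r^3}.$$
Suppose a hypergraph has $N$ vertices and nonempty edges of size at most $r$. If it has a fractional matching $\psi$ with all pair loads at most $\eta$, then it has a matching of size at least $|\psi|-\varepsilon N$.

*Proof.* Put $\theta=\varepsilon/(3r)$. We first describe one round, for a fractional matching $\psi$ with pair loads at most $\lambda\le1/(2r)$.

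Let $\ell_v$ be the load of $v$, and add a dummy edge $\{v\}$ of weight $1-\ell_v$. Let $w(U)$ be the total weight of the real and dummy edges meeting a set $U$. Then
$$|U|-\tbinom{|U|}2\lambda\le w(U)\le|U|.$$
Independently give each edge a Poisson number of marks, with mean $\theta$ times its weight. A vertex set $U$ *survives* if it meets no marked edge. This has probability $e^{-\theta w(U)}$.

Select the real edges that have exactly one mark and meet no other marked edge. They form a matching of expected size at least $\theta e^{-\theta r}|\psi|$, and they contain no surviving vertex.

For real edges $f$, set
$$\psi'(f)=\psi(f)e^{\theta(|f|-1)}\mathbf 1[f\text{ survives}].$$
Then $\mathbb E|\psi'|\ge e^{-\theta}|\psi|$, and pair loads grow by a factor of at most $e^{\theta r}$.

Let $L_v$ be the $\psi'$-load of $v$, and let $\mathbb E_v$ denote expectation conditional on $v$ surviving. The bounds on $w$ give $\mathbb E_vL_v\ge\ell_v$ and
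$$\mathbb E_vL_v^2\le\sum_{f,g\ni v}\psi(f)\psi(g)e^{\theta(|f\cap g|-1)+2r\lambda}
\le e^{2r\lambda}(\ell_v^2+2r\lambda)\le\ell_v^2+10r\lambda.$$
Here we used that the pairs $f,g\ni v$ with $|f\cap g|\ge2$ have total weight at most $r\lambda$. Hence $\mathbb E_v(L_v-\ell_v)^2\le10r\lambda$, and so $\mathbb E(L_v-1)_+\le\sqrt{10r\lambda}$.

Decrease the weights at overloaded vertices, one vertex at a time. This gives a fractional matching on the surviving vertices, with expected weight at least $e^{-\theta}|\psi|-N\sqrt{10r\lambda}$.

Now run $T=\lceil\theta^{-1}\ln(3/\varepsilon)\rceil$ rounds. Throughout, pair loads are at most
$$\eta e^{\theta rT}\le\lambda:=\frac{(\varepsilon/3)^8}{10r^3}.$$
Also $\theta T^2\le r(3/\varepsilon)^3$. The edges selected in all rounds form a matching of expected size at least
$$\theta e^{-\theta r}\sum_{t=0}^{T-1}\Bigl(e^{-\theta t}|\psi|-tN\sqrt{10r\lambda}\Bigr)
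\ge(1-\varepsilon/3)^2|\psi|-\varepsilon N/3.$$
This is at least $|\psi|-\varepsilon N$, since $|\psi|\le N$. ∎

Suppose that all members of $\mathcal F$ have at most $r$ edges, and let $G$ have $n$ vertices. Let $\nu^*_\eta$ be the maximum weight of a fractional packing of $G$ that also satisfies
$$\sum_{H\ni e,e'}\psi(H)\le\eta\qquad\text{for all distinct edges }e,e'.$$
Apply Lemma 4 to the hypergraph on $E(G)$ whose edges are the copies. This gives
$$\nu_{\mathcal F}(G)\ge\nu^*_\eta-\varepsilon n^2/2\qquad\text{for }\eta=\eta(r,\varepsilon).\tag{1}$$

An optimal dual solution consists of numbers $y_e\in[0,1]$ and $z_{ee'}\ge0$ with
$$\sum_e y_e+\eta\sum_{\{e,e'\}}z_{ee'}=\nu^*_\eta,\qquad y(H)+z(H)\ge1\ \text{ for every copy }H.\tag{2}$$
Here $y(H)$ sums over the edges of $H$, and $z(H)$ over its pairs of edges.

A *fractional cover* is a nonnegative edge weighting that gives every copy weight at least $1$. Its total weight is an upper bound for $\nu^*_{\mathcal F}(G)$. We will turn $y$ into a fractional cover at small cost.

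## 3. Proof of Theorem 1

We need a removal lemma that handles many coloured patterns at once, with tower height logarithmic in the number of colours. The proof uses Fox's entropy potential [4] together with iterated weak regularity, as in Moshkovitz and Shapira [10].

A *pattern* is an edge-coloured nonempty graph without isolated vertices. For an edge-coloured graph $G$, let $t(P,G)$ be the proportion of maps $V(P)\to V(G)$ that are colour-preserving homomorphisms.

For $f:V^2\to\mathbb R$, let $\|f\|_\square=\max_{S,T\subseteq V}|\mathbb E f\mathbf 1_{S\times T}|$, where $\mathbb E$ is the uniform average on $V^2$. For a partition $\mathcal A$ of $V$, let $f^{\mathcal A}$ be obtained by averaging $f$ over each product of two parts. We use two standard facts about symmetric $[0,1]$-valued functions.

* **Weak regularity** (Frieze and Kannan [6]). Given $f_1,\dots,f_q$, a partition $\mathcal A$ and $\gamma>0$, there is a refinement $\mathcal B$ with at most $|\mathcal A|4^{q/\gamma^2}$ parts and $\|f_c-f_c^{\mathcal B}\|_\square\le\gamma$ for all $c$. Indeed, refining by a violating pair $S,T$ raises $\sum_c\mathbb E(f_c^{\mathcal B})^2\le q$ by more than $\gamma^2$.
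* **Counting.** In a homomorphism density, replacing the function on one edge by another at cut distance at most $\gamma$ changes the density by at most $\gamma$.

**Lemma 5.** Let $0<\varepsilon\le1/2$. Let $G$ be an $n$-vertex graph edge-coloured with $q$ colours, and let $\mathcal P$ be a set of patterns with at most $r$ edges each. Suppose $G$ contains at least $\varepsilon n^2$ edge-disjoint copies of members of $\mathcal P$. Then some $P\in\mathcal P$ satisfies
$$t(P,G)\ge1/\operatorname{tow}\bigl(C_0\,r\log(qr/\varepsilon)\bigr),$$
where $C_0$ is an absolute constant.

*Proof.* Let the given collection have $\alpha n^2$ copies, so that $\alpha\ge\varepsilon$, and delete all edges outside it. Let $f_c$ be the indicator function of colour $c$. Then $\mu=\sum_c\mathbb Ef_c$ lies in $[2\alpha,2r\alpha]$.

For a partition $\mathcal A$, define
$$\Phi(\mathcal A)=\sum_c\mathbb E\bigl[f_c^{\mathcal A}\ln f_c^{\mathcal A}\bigr].$$
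By convexity,
$$0\ge\Phi(\mathcal A)\ge\mu\ln(\mu/q)\ge-2r\alpha\ln(q/\varepsilon).$$

Start with $\mathcal A_0=\{V(G)\}$. Given $\mathcal A_j$ with $k_j$ parts, put
$$\beta=\frac{\varepsilon}{10q},\qquad\sigma_j=\frac{\varepsilon}{10k_j},\qquad\gamma_j=\frac{\sigma_j^{2r}\beta^r}{4r}.$$
Let $\mathcal A_{j+1}$ be the refinement given by weak regularity with parameter $\gamma_j$. For some $j\le200r\ln(q/\varepsilon)$ we have $\Phi(\mathcal A_{j+1})-\Phi(\mathcal A_j)\le\alpha/100$.

Fix this $j$, and write $a_c=f_c^{\mathcal A_j}$ and $b_c=f_c^{\mathcal A_{j+1}}$. The increment equals
$$\sum_c\mathbb E\bigl[b_c\ln(b_c/a_c)-b_c+a_c\bigr].$$
The integrand is nonnegative, and it is at least $a_c/7$ wherever $b_c\le a_c/2$. If $b_c<\beta$, then $b_c\le a_c/2$ or $a_c<2\beta$. Therefore
$$\sum_c\mathbb E\bigl[a_c\mathbf 1[b_c<\beta]\bigr]\le0.07\alpha+2q\beta\le0.27\alpha.\tag{3}$$

Choose a uniformly random copy from the collection. Move each of its vertices independently to a uniformly random vertex in the same part of $\mathcal A_j$. Call an edge of colour $c$ *bad* if it lands on a pair where $b_c<\beta$.

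The expected number of oriented edges of colour $c$ landing on a given pair $(x,y)$ is $a_c(x,y)/(\alpha n^2)$. By (3), the probability that some edge is bad is at most $0.27$.

The parts of size less than $\sigma_jn$ contain at most $\varepsilon n/10$ vertices in total, and each vertex lies in at most $n$ of the copies. So the chosen copy meets such a part with probability at most $0.1$.

Hence some copy, with pattern $P$ say, avoids these small parts and has no bad edge in at least half of its relocations. Since $P$ has at most $2r$ vertices, its density in $(b_c)$ is at least $\frac12\sigma_j^{2r}\beta^r=2r\gamma_j$. The counting fact gives $t(P,G)\ge r\gamma_j$.

Finally, put $Z_i=(10qrk_i/\varepsilon)^{4r}$. Then $1/\gamma_i\le Z_i$ and
$$Z_{i+1}\le Z_i\,4^{4rqZ_i^2}\le2^{2^{Z_i}}.$$
Thus $1/\gamma_j\le\operatorname{tow}(O(r\log(qr/\varepsilon)))$. ∎

*Proof of Theorem 1.* Put $r=\min\{r_{\mathcal F},\lceil1/\varepsilon\rceil\}$. Copies with more than $r$ edges contribute at most $\varepsilon n^2/2$ to any fractional packing. So we may assume that all members of $\mathcal F$ have at most $r$ edges, provided we bound the gap by $\varepsilon n^2/2$.

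Put $\xi=\varepsilon/5$, $\eta=\eta(r,\xi)$ and $q=\lceil r/\xi\rceil$. Take $y,z$ as in (2), and give each edge $e$ the colour $\lceil qy_e\rceil\in\{0,\dots,q\}$. Call a coloured member of $\mathcal F$ *light* if its colours sum to at most $(1-\xi)q$.

A light copy $H$ has $y(H)\le1-\xi$, and hence $z(H)\ge\xi$. Every other copy has
$$y(H)\ge1-\xi-r/q\ge1-2\xi.$$

Fix a light pattern $P$ on $h\le2r$ vertices. Two distinct edges span at least three vertices, so they lie together in the images of at most $h^3n^{h-3}$ embeddings of $P$. By (2), $\sum z_{ee'}\le n^2/\eta$. Hence $P$ has at most $h^3n^{h-1}/(\eta\xi)$ embeddings. There are at most $h^2n^{h-1}$ non-injective maps, so
$$t(P,G)\le\frac{12r^3}{\eta\xi n}.$$

If $C$ is large enough, this is less than the bound in Lemma 5 for $q+1$ colours and density $\xi/r$. So a maximal edge-disjoint collection of light copies has fewer than $\xi n^2/r$ members. Its edge set $X$ meets every light copy, and $|X|\le\xi n^2$.

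Thus $(y+\mathbf 1_X)/(1-2\xi)$ is a fractional cover, and
$$(1-2\xi)\nu^*_{\mathcal F}(G)\le\nu^*_\eta+\xi n^2.$$
Using $\nu^*_{\mathcal F}(G)\le n^2/2$ and (1), we obtain
$$\nu^*_{\mathcal F}(G)-\nu_{\mathcal F}(G)\le\tfrac52\xi n^2=\varepsilon n^2/2.$$
The two stated consequences follow by solving for $\varepsilon$. ∎

## 4. Proof of Theorem 2

### The lower bound

Let $F$ be the graph on $\mathbb Z_9$ in which $i$ is adjacent to $i\pm1$ and $i\pm2$. Reduction modulo $3$ is a proper colouring of $F$. Its only triangles are the nine sets $\{i,i+1,i+2\}$, and two of them share an edge exactly when they are consecutive. Thus $\nu_{K_3}(F)=4$ and $\nu^*_{K_3}(F)\ge9/2$.

Take a graph attaining $\operatorname{RS}(n)$, and choose random disjoint vertex sets $V_0,V_1,V_2$ of size $\lfloor n/9\rfloor$. For some choice, $t=\Omega(\operatorname{RS}(n))$ triangles have one vertex in each set. Let $R$ be the union of these triangles.

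Define $G$ on the pairs $(v,i)$ with $i\in\mathbb Z_9$ and $v\in V_{i\bmod3}$. Join $(v,i)$ to $(w,j)$ when $vw\in E(R)$ and $ij\in E(F)$. Then $G$ has at most $n$ vertices and is an edge-disjoint union of $t$ copies of $F$, one over each triangle of $R$. Every triangle of $G$ projects to a triangle of $R$, so it lies in one of these copies. The gap of $G$ is therefore at least $t/2$.

### The upper bound

Fix $\gamma=1/20$. By the Behrend–Ruzsa–Szemerédi construction [2, 12], for every $k\ge1$ there is a tripartite graph $B_k$ with parts of size $k$ that has $\Omega(k^{2-\gamma})$ triangles and in which each edge lies in at most one triangle.

**Lemma 6.** Let $G$ have $n$ vertices, let $Y:E(G)\to\mathbb Z_m$, and let $j\in\mathbb Z_m$. Let $\mathcal T$ be the set of triangles whose $Y$-values sum to $j$. Suppose each edge lies in at most $D$ members of $\mathcal T$, where $D\ge1$. Then some set of
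$$O\bigl(\operatorname{RS}(n)(m^2+mD^\gamma)\bigr)$$
edges meets every member of $\mathcal T$.

*Proof.* We first show that if each edge lies in at most $d$ members of $\mathcal T$, where $d\ge1$, then
$$|\mathcal T|=O\bigl(\operatorname{RS}(n)(m^2+md^{1+\gamma})\bigr).\tag{4}$$

Put $k=\lceil2d/m\rceil$. Let $B_k$ have $t$ triangles, and index its parts by $\mathbb Z_3$. Give every vertex $v$ of $G$ independent uniform labels $\phi(v)\in V(B_k)$ and $p(v)\in\mathbb Z_m$. Keep an edge if $\phi$ maps it to an edge of $B_k$ and
$$Y(uv)=p(v)-p(u)+j\,\mathbf 1[i=0],$$
where its ends are named so that $\phi(u)$ is in part $i$ and $\phi(v)$ is in part $i+1$.

Summing these equations shows that every kept triangle belongs to $\mathcal T$. Each $T\in\mathcal T$ is kept with probability $6t/((3k)^3m^2)$.

Condition on labels of the vertices of $T$ for which $T$ is kept. Another triangle sharing an edge with $T$ is then kept with probability at most $1/(3km)$, because both labels of its third vertex are forced. At most $3d$ such triangles belong to $\mathcal T$. So with conditional probability at least $1/2$, no other kept triangle shares an edge with $T$.

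Take the union of the kept triangles that share no edge with another kept triangle. In this graph every edge lies in exactly one triangle. Taking expectations gives $\operatorname{RS}(n)\ge|\mathcal T|\,t/(9k^3m^2)$. Hence $|\mathcal T|=O(\operatorname{RS}(n)m^2k^{1+\gamma})$, which implies (4).

Now delete all edges lying in more than $d/2$ members of $\mathcal T$. There are at most
$$6|\mathcal T|/d=O\bigl(\operatorname{RS}(n)(m^2/d+md^\gamma)\bigr)$$
of them. Repeat in the remaining graph with $d/2$ in place of $d$. Start from the least power of two $d\ge D$, and finish with $d=1$. This destroys all of $\mathcal T$, and summing the two geometric series gives the bound. ∎

Put $\varepsilon=\sqrt{\operatorname{RS}(n)}/n<1/2$, $\eta=\eta(3,\varepsilon)$ and $D=1/\eta=O(\varepsilon^{-11})$. Take an optimal packing $\psi$ for $\nu^*_\eta$, and $y,z$ as in (2).

Suppose a triangle $T$ has $y(T)<1$. Then $z_{ee'}>0$ for some two edges $e,e'$ of $T$. No other triangle contains both edges, so complementary slackness gives $\psi(T)=\eta$. Therefore
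$$\text{each edge lies in at most }D\text{ triangles }T\text{ with }y(T)<1.\tag{5}$$

Let $Q$ be the least power of two with $Q\ge1/\varepsilon$. For $q=4,8,\dots,Q$, put $Y_q(e)=\lceil qy_e\rceil$. The triangle sums $Y_q(T)$ lie in $\{0,\dots,3q\}$, so they are determined by their residues modulo $m=3q+1$. Also, $Y_q(T)<q$ implies $y(T)<1$.

By (5) and at most six applications of Lemma 6, there is an edge set $X_q$ that meets every triangle with $q-6\le Y_q(T)\le q-1$ and satisfies
$$|X_q|=O\bigl(\operatorname{RS}(n)(q^2+qD^\gamma)\bigr).$$
In particular, $X_q$ meets every triangle with $3/q<1-y(T)\le6/q$. These intervals cover $(3/Q,1]$, so
$$y+\frac1Q+\sum_q\frac6q\mathbf 1_{X_q}$$
is a fractional cover. Since $D^\gamma\log Q=O(1/\varepsilon)$, we get
$$\nu^*_{K_3}(G)\le\nu^*_\eta+\varepsilon n^2+O\bigl(\operatorname{RS}(n)(Q+D^\gamma\log Q)\bigr)=\nu^*_\eta+O(\varepsilon n^2).$$
Together with (1), this proves Theorem 2. ∎

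## 5. Proof of Theorem 3

We build a bounded graph with a parity obstruction and replicate it $n^{2-o(1)}$ times. A copy of $H$ may spread over several replicas, so we first identify parts of $H$ that cannot spread. The use of cores together with Behrend sets follows Alon [1].

### 5.1 Tight sets and replication

Let $K$ be the core of $H$, that is, a smallest subgraph of $H$ to which $H$ has a homomorphism. Every endomorphism of $K$ is an automorphism. Since $H$ is not bipartite, $K$ has an induced cycle. Fix one and call it $O$.

Call a graph $X$ *admissible* if it has a homomorphism to $K$. In that case every homomorphism $K\to X$ is an induced embedding, because its composition with $X\to K$ is an automorphism. A *tile* of $X$ is the image of $O$ under a homomorphism $K\to X$. Tiles are thus induced cycles.

The *tight sets* of $X$ form the smallest family of vertex sets such that:

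* the vertex set of every tile is tight;
* if the intersection of two tight sets contains both ends of an edge, then their union is tight.

Tight sets induce 2-connected graphs. Homomorphisms between admissible graphs send tiles to tiles and tight sets to tight sets.

The *clusters* of $H$ are the subgraphs induced by its maximal tight sets. They are pairwise edge-disjoint, and each tight set of $H$ lies in exactly one of them.

**Lemma 7.** Let $\Gamma$ be a fixed admissible graph. For large $n$ there is a graph $G$ on at most $n$ vertices, with a homomorphism $\pi:G\to\Gamma$, such that:

1. $G$ is an edge-disjoint union of at least $n^2e^{-O(\sqrt{\log n})}$ induced subgraphs, called *replicas*, each of which $\pi$ maps isomorphically onto $\Gamma$;
2. every tight set of $G$ lies in one replica.

*Proof.* We use the $st$-numbering theorem [9]. For any edge $uv$ of a 2-connected graph, the vertices can be ordered with $u$ first and $v$ last, so that every other vertex has both an earlier and a later neighbour. Every other edge then lies on an increasing path from $u$ to $v$. Call $uv$ the *base edge*.

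Choose such an order for each 2-connected block of $K$. Since the blocks are arranged in a forest, these orders extend to a single numbering of $V(K)$ by $1,\dots,k$. Let $c:V(\Gamma)\to[k]$ be a homomorphism to $K$, written in this numbering.

Behrend's construction [2] (see also [1]) gives a set $S\subseteq[N]$ of size at least $Ne^{-O_k(\sqrt{\log N})}$ with the following property. For positive integers $\lambda_i$ with sum at most $k$, the equation
$$\sum_i\lambda_is_i=\Bigl(\sum_i\lambda_i\Bigr)s_0\tag{6}$$
has only constant solutions in $S$.

Take $N=\lfloor n/((k+1)|V(\Gamma)|)\rfloor$. On the vertex set $V(\Gamma)\times[(k+1)N]$, place a replica $x\mapsto(x,a+c(x)s)$ for each $a\in[N]$ and $s\in S$. Let $\pi$ be the first projection. The two ends of an edge determine $(a,s)$, which proves property 1.

Every tile lies in a subgraph $B$ that $c\circ\pi$ maps isomorphically onto a 2-connected block of $K$. Consider a cycle in $B$ formed by the base edge and an increasing path. The parameters $s$ of its edges satisfy an equation (6), so they are equal. Consecutive edges share a vertex, so their parameters $a$ are equal too. Hence all of $B$ lies in the replica of its base edge.

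This proves property 2 for tiles. It follows for all tight sets by induction, since distinct replicas never share both ends of an edge. ∎

### 5.2 A parity obstruction for one cluster

Let $J$ be a cluster. A *$J$-image* in an admissible graph $X$ is a subgraph $\phi(J')$, where $J'$ is a cluster isomorphic to $J$ and $\phi:H\to X$ is a homomorphism that is injective on $J'$. The vertex set of a $J$-image is tight.

When a homomorphism $X\to H$ is given, we say that a part of $X$ lies *over* any part of $H$ that contains its image.

**Lemma 8.** There is a graph $\Gamma_J=\bigcup_{i\in\Omega}H_i$, with a homomorphism to $H$ that maps each $H_i$ isomorphically onto $H$, such that:

* **(a)** for $uv\in E(H)$, a vertex over $u$ and a vertex over $v$ lie together in at most two of the $H_i$, and in at most one if $uv\notin E(J)$;
* **(b)** every tight set over a cluster other than $J$ lies in a single $H_i$;
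* **(c)** every edge-disjoint collection of $J$-images over $J$ has fewer than $|\Omega|/2$ members.

*Proof.* Call a 2-connected graph an *atom* if deleting the two ends of any edge leaves it connected. Repeatedly split $J$ along edges whose ends separate it. This gives a tree-decomposition whose bags induce atoms, and in which adjacent bags meet exactly in the ends of an edge. Call these the atoms of $J$.

We may root the tree at any atom and list parents before children. Each atom after the first then meets the union of the earlier ones in exactly one edge and its ends. Call this its *attaching edge*.

Let $h=|V(H)|$, and let $L>3h+3$ be an odd multiple of $3$. We will define a graph on $\Omega$ of girth greater than $3h+3$, with edges labelled by subsets of $V(J)$. To form $\Gamma_J$, take disjoint copies $H_i$ of $H$. For each edge $ij$ and each $v$ in its label, identify the copies of $v$ in $H_i$ and $H_j$.

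**Construction, Case 1: all atoms of $J$ are triangles.** Then $J$ is chordal and contains a tile, so all tiles are triangles. Choose a vertex $x$ of degree two in $J$, lying in a triangle $xuv$. Let $\Omega$ be an $L$-cycle whose edges are labelled periodically by
$$V(J)\setminus\{x\},\qquad\{x,u\},\qquad\{x,v\}.$$

**Construction, Case 2: the largest atoms of $J$ have $m\ge4$ edges.** Call these atoms *big*. Group them into *classes* by the transitive closure of sharing an edge. Let $Q_0,\dots,Q_{b-1}$ be the classes with the largest number of atoms, say $\ell$.

Call an edge of a big atom *private* if it is in no other big atom. In any listing as above, all edges of the last atom of a class are private, except possibly its attaching edge.

Let $A_0$ be the last atom of $Q_0$ in some listing. After the deletion of any one edge, $A_0$ is connected, has at least four vertices, and is not a star. So $A_0$ contains a path of three private edges $e_0,e_0',e_0''$.

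Now root the tree at $A_0$. For $j\ge1$, let $A_j$ be the last atom of $Q_j$ in the new listing. Deleting the ends of its attaching edge leaves a connected graph on at least two vertices. Choose an edge $e_j$ of that graph. It is private, and both its ends first appear in $A_j$. Hence $A_0,e_1,\dots,e_{b-1}$ are pairwise vertex-disjoint.

Let $\Omega$ have girth greater than $3h+3$ and consist of:

* disjoint $L$-cycles covering all nodes, each labelled periodically by $e_0,e_0',e_0''$;
* for each $j\ge1$, a perfect matching labelled $e_j$.

For $b=1$, a single cycle will do. For $b>1$, take an $L(b-1)$-regular bipartite graph of large girth, which exists by [3]. Properly colour its edges by $\mathbb Z_L\times[b-1]$. Replace each vertex by an $L$-cycle. Replace each edge of colour $(i,j)$ by an edge labelled $e_j$ between the $i$th nodes of the two cycles.

**Proof of (a).** In both cases, the indices of the copies $H_i$ containing a given vertex of $\Gamma_J$ form a path in $\Omega$ with at most three nodes. By the girth condition, two such paths intersect in a common subpath, if at all. For vertices over $u$ and $v$, every label on this subpath contains both $u$ and $v$.

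An edge of $H$ is contained in at most one of the label sets, and only if it belongs to $J$. Edges of $\Omega$ with the same label form a matching. This proves (a). It also shows that distinct $H_i,H_j$ share an edge only if $ij$ is an edge of $\Omega$ whose label contains it.

**Local structure.** Let $Z$ be a connected subgraph of $\Gamma_J$ with at most $h$ vertices. Let $\Omega_Z$ be the set of indices $i$ for which $H_i$ meets $Z$. This set is connected and has at most $3h$ nodes. By the girth condition, it induces a tree and meets each of the above paths in a subpath, if at all.

The sets $V(H_i)$, $i\in\Omega_Z$, therefore form a tree-decomposition of $\bigcup_{i\in\Omega_Z}H_i\supseteq Z$. Adjacent bags meet exactly in the vertices specified by their label.

Say that an edge of a decomposition tree *splits* a vertex set if the set has vertices on both sides, outside the intersection of the two bags. By the Helly property for subtrees, a set contained in no bag is split by some tree edge.

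**Proof of (b).** A triangle cannot be split. An induced cycle cannot be split when the two bags meet in the ends of an edge. So in both cases every tile lies in one $H_i$.

Suppose two tight sets over a cluster other than $J$ lie in $H_i$ and $H_j$, and their intersection contains an edge. Then $i=j$ by (a). Induction now gives (b).

**Proof of (c) in Case 1.** Let $T_i$ be the copy of $xuv$ in $H_i$, and let $Z$ be a $J$-image over $J$. Then $Z$ is a union of triangles connected through shared edges, and each of these triangles lies in some $H_i$.

If none of them is a $T_i$, they all lie in copies of $J-x$. Two such copies that share an edge coincide. So $Z$ lies in one copy of $J-x$, which has too few vertices.

Thus $Z$ contains some $T_i$. Consecutive triangles $T_i$ share an edge, so an edge-disjoint collection of $J$-images over $J$ has at most $(L-1)/2$ members.

**Proof of (c) in Case 2.** Let $Z=\phi(J')$ be a $J$-image over $J$. Transfer the atom decomposition of $J$ to $J'$ by an isomorphism.

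The graph $Z$ lies in the union of the copies of $J$ in the $H_i$, $i\in\Omega_Z$. Join the atom decompositions of these copies at the glued edges. This gives a tree-decomposition of the union in which the bags are copies of atoms, and adjacent bags meet in the ends of an edge.

*Claim.* If $A$ is a big atom of $J'$, then $\phi(A)$ is the copy of a big atom of $J$ in some $H_i$.

Each bag spans at most $m$ edges, so it suffices to show that $\phi(V(A))$ lies in a bag. Suppose instead that it is split by a tree edge whose bags meet in the edge $pq$. Choose a minimal tight set $U$ of $H$, with $U\subseteq V(J')$, whose image is split by this tree edge. One exists, since $V(J')$ qualifies.

The image of a tile is an induced cycle, so it is not split. Hence $U=U_1\cup U_2$ for smaller tight sets $U_1,U_2$ whose intersection contains an edge. Their images are not split, so they lie on opposite sides. The common edge must therefore map onto $pq$.

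Since $\phi$ is injective on $J'$, the ends of this edge are the only preimages of $p$ and $q$ in $J'$. Deleting them disconnects $A$. As $A$ is 2-connected and induced in $J'$, they are the ends of an edge of $A$. This contradicts $A$ being an atom, and proves the claim.

Consider one of the $b$ largest classes of $J'$. By the claim, its image consists of $\ell$ copies of big atoms, connected through shared edges. We show that one of them is a copy of some $A_j$.

Atoms from different $H_i$ can share only glued edges, and these are private to the atoms $A_j$. So if the image included no copy of any $A_j$, it would lie in one $H_i$. It would then be an entire largest class there. But each largest class contains some $A_j$, a contradiction.

Different classes are edge-disjoint. Hence $Z$ contains $b$ edge-disjoint atoms of the form $A_{j,i}$, where $A_{j,i}$ is the copy of $A_j$ in $H_i$.

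For fixed $j\ge1$, the perfect matching shows that at most $|\Omega|/2$ of the $A_{j,i}$ can be pairwise edge-disjoint. For $j=0$, the odd cycles show that fewer than $|\Omega|/2$ can be. The total is less than $b|\Omega|/2$, which proves (c). ∎

### 5.3 Combining the obstructions

Choose a cluster $J$ with the maximum number of edges. Let $J_1,\dots,J_a$ be all the clusters isomorphic to $J$. Apply Lemma 8 to each $J_p$, obtaining a graph $\Gamma_p$ with index set $\Omega_p$. Write $v_i$ for the vertex of $H_i$ over $v$.

Put $\Omega=\Omega_1\times\dots\times\Omega_a$. For $\omega\in\Omega$, let $H_\omega$ be the copy of $H$ given by
$$v\longmapsto(v_{\omega_1},\dots,v_{\omega_a}).$$
Let $\Gamma=\bigcup_\omega H_\omega$. The coordinate projections $\Gamma\to\Gamma_p$ are homomorphisms, so $\Gamma$ is admissible.

The clusters are edge-disjoint, so (a) shows that each edge of $\Gamma$ lies in at most two of the $H_\omega$. Giving each of them weight $1/2$ yields
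$$\nu_H^*(\Gamma)\ge|\Omega|/2.\tag{7}$$

Let $Z$ be a $J$-image in $\Gamma$. Its vertex set is tight, so it lies over some cluster $J'$. For every $p$ with $J_p\ne J'$, property (b) puts the projection of $Z$ to $\Gamma_p$ inside one copy $H_{i_p}$. By (a), every $H_\omega$ containing an edge of $Z$ then has $\omega_p=i_p$.

If $J'$ were none of the $J_p$, then $Z$ would lie in a single $H_\omega$. So $J'$ would contain a copy of $J$, and the choice of $J$ would force $J'\cong J$, a contradiction.

Hence $J'=J_p$ for some $p$. Moreover, $Z$ lies in one of the $|\Omega|/|\Omega_p|$ unions of copies $H_\omega$ obtained by fixing every coordinate except the $p$th. The projection to $\Gamma_p$ is injective on each such union. By (c), each union contains fewer than $|\Omega_p|/2$ edge-disjoint $J$-images over $J_p$. Summing over the unions and over $p$ gives
$$\Gamma\text{ contains at most }\frac{a|\Omega|-1}{2}\text{ edge-disjoint }J\text{-images}.\tag{8}$$

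Finally, apply Lemma 7 to $\Gamma$, which depends only on $H$. We obtain a graph $G$ with $t\ge n^2e^{-O_H(\sqrt{\log n})}$ replicas. By (7), $\nu_H^*(G)\ge t|\Omega|/2$.

Each copy of $H$ in $G$ contains $a$ edge-disjoint $J$-images, and each of these lies in one replica. The map $\pi$ sends edge-disjoint $J$-images within a replica to edge-disjoint $J$-images in $\Gamma$. So (8) gives $a\,\nu_H(G)\le t(a|\Omega|-1)/2$. Therefore
$$\nu_H^*(G)-\nu_H(G)\ge\frac{t}{2a}\ge n^2e^{-C_H\sqrt{\log n}}.$$
Adding isolated vertices so that $G$ has exactly $n$ vertices completes the proof of Theorem 3. ∎
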